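\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\twr}{\operatorname{twr}}

\begin{document}
\title{Hypergraph Erd\H{o}s--Rogers functions exceed the Ramsey scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $k\le t<s$, let $f^{(k)}_{t,s}(N)$ be the size of the largest $K^{(k)}_t$-free vertex set that is guaranteed in a $K^{(k)}_s$-free $k$-graph on $N$ vertices. Write $L=\log_{(k-2)}N$ for the $(k-2)$-fold iterated logarithm. The Erd\H{o}s--Rado argument gives $f^{(k)}_{t,s}(N)\ge L^{\Omega(1)}$, and this is sharp up to the exponent when $t=k$. Mubayi and Suk conjectured that it is also sharp when $t=k+1$, and Du, Hu, Liu and Wang confirmed this for $s\ge k+7$.

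We prove that for larger cliques it is not sharp. For all $k\ge5$ and $s>t\ge k+132$ there is $c>0$ such that $f^{(k)}_{t,s}(N)\ge L^{(\log\log L)^{c}}$ for large $N$. In particular, $f^{(k)}_{t,t+1}(N)$ grows faster than every power of $\log_{(k-2)}N$. The proof finds a tree-like structure, similar to the one imposed in stepping-up constructions, inside an arbitrary hypergraph.
\end{abstract}

\section{Introduction}
A \emph{$k$-graph} is a hypergraph in which every edge has $k$ vertices, and $K^{(k)}_n$ is the complete $k$-graph of order $n$. The Ramsey number $r_k(s,n)$ is the least $N$ for which every $K^{(k)}_s$-free $k$-graph of order $N$ has an independent set of size $n$. We take logarithms to base $2$ and write $\log_{(i)}$ for the $i$-fold iterated logarithm. Towers are defined by $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$.

Erd\H{o}s and Rado \cite{ER} proved that, for fixed $s>k\ge3$,
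\begin{equation}\label{eq:ER}
r_k(s,n)\le \twr_{k-1}\big(n^{O(1)}\big).
\end{equation}
Lower bounds of the same form are now known for all such $k$ and $s$. For $k\ge4$ they come from the stepping-up method, and the last case was settled by Du, Hu, Liu and Wang \cite{DHLW2}.

One may ask for less than an independent set. Let $\alpha_t(H)$ be the largest size of a vertex set of the $k$-graph $H$ that spans no $K^{(k)}_t$. For $k\le t<s$, the \emph{Erd\H{o}s--Rogers function} is
\[
f^{(k)}_{t,s}(N)=\min\{\alpha_t(H): H \text{ is a $K^{(k)}_s$-free $k$-graph of order } N\}.
\]
It is non-decreasing in $t$ and in $N$. For $t=k$ it is the inverse of $r_k(s,\cdot)$, so $f^{(k)}_{k,s}(N)=(\log_{(k-2)}N)^{\Theta(1)}$. The basic question is how much is gained by raising $t$.

For graphs, where the problem goes back to Erd\H{o}s and Rogers \cite{ERo}, the gain is at most polynomial. Morris, Sahasrabudhe and Verstra\"ete \cite{MSV} recently showed that $f^{(2)}_{t,t+1}(N)=\Theta(\sqrt{N\log N})$. For hypergraphs, Dudek and Mubayi \cite{DM} proved that, for $t\ge k\ge3$,
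\begin{equation}\label{eq:DM}
\Omega\big((\log_{(k-2)}N)^{1/4}\big)\le f^{(k)}_{t,t+1}(N)\le O\big((\log N)^{1/(k-2)}\big).
\end{equation}
So the gain is at most polynomial for $k=3$ as well. Conlon, Fox and Sudakov \cite{CFS} raised the exponent $1/4$ to $1/3-o(1)$ and asked to close the gap in \eqref{eq:DM}. For the first case beyond Ramsey numbers, Mubayi and Suk predicted that the lower bound has the right form.

\begin{conjecture}[Mubayi and Suk \cite{MS}]\label{conj}
For $k\ge4$ and $s\ge k+2$, we have $f^{(k)}_{k+1,s}(N)=(\log_{(k-2)}N)^{\Theta(1)}$.
\end{conjecture}

Later work has lowered the upper bounds. Fan, Hu, Lin and Lu \cite{FHLL} obtained $f^{(k)}_{k+1,k+2}(N)=O(\log_{(k-3)}N)$ for $k\ge5$. Du, Hu, Liu and Wang \cite{DHLW1} proved Conjecture \ref{conj} for all $s\ge k+7$. Lin and Niu \cite{LN} showed that $f^{(4)}_{t,t+1}(N)=(\log N)^{o(1)}$ for every $t\ge4$, and that $f^{(k)}_{k+1,k+2}(N)=(\log_{(k-3)}N)^{o(1)}$ for $k\ge5$. In the other direction, all lower bounds known to us for fixed $k,t,s$ are bounded by fixed powers of $\log_{(k-2)}N$. These results suggest that $f^{(k)}_{t,s}(N)=(\log_{(k-2)}N)^{\Theta(1)}$ might hold for all fixed $k\le t<s$.

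We show that this is false.

\begin{theorem}\label{thm:main}
For every $s\ge138$ there is $c>0$ such that, for all large $N$,
\[
f^{(5)}_{137,s}(N)\ge L^{(\log\log L)^c},\qquad\text{where } L=\log_{(3)}N.
\]
\end{theorem}

The result passes to every higher uniformity, and the required difference $t-k$ does not grow.

\begin{corollary}\label{cor:main}
For all $k\ge5$ and $s>t\ge k+132$ there is $c>0$ such that, for all large $N$,
\[
f^{(k)}_{t,s}(N)\ge L^{(\log\log L)^c},\qquad\text{where } L=\log_{(k-2)}N.
\]
In particular, $f^{(k)}_{t,t+1}(N)=(\log_{(k-2)}N)^{\omega(1)}$.
\end{corollary}

Thus the lower bound in \eqref{eq:DM} cannot be made sharp by adjusting its exponent, and no construction can extend the theorem of \cite{DHLW1} to all clique sizes. Equivalently, $\twr_{k-1}(m^{o(1)})$ vertices force a $K^{(k)}_{k+132}$-free set of size $m$ in a $K^{(k)}_s$-free $k$-graph, whereas $\twr_{k-1}(m^{\Theta(1)})$ vertices are needed to force an independent set of that size.

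Here is the idea of the proof. We arrange the vertices as the leaves of a rooted tree. Any $137$ leaves contain five that form a \emph{star}, branching at a single node, or a \emph{comb}, branching off a path at distinct levels and on the same side. It therefore suffices to find a large subtree in which no star and no comb is an edge. We prune the tree twice, once from each side. Each pruning costs one exponential in the width and does two jobs at once: it makes the combs of one orientation depend only on their levels, and it performs one step of the Erd\H{o}s--Rado argument for the stars. As a result, a subtree of width $n$ and slowly growing height $h$ costs about as much as a single independent set of size $n$. But it has $n^h$ leaves.

Several ingredients have earlier sources. Sorting tuples by their shape in a tree is the basis of stepping up; see \cite{DGHY,HNWY}. Ramsey theorems for trees go back to Milliken \cite{Mi}, and quantitative versions for chains of nodes appear in \cite{FHMST}. Our pigeonhole step combines the arguments of Erd\H{o}s and Rado \cite{ER} and of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. Lemma \ref{lem:136} is a variant of the Pascal-type count used for binary trees in \cite{LN}. The only external result that we use is \eqref{eq:ER}.

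\section{Properties of trees, combs and stars}\label{sec:trees}
Write $[n]=\{1,\dots,n\}$ and $[m,n]=\{m,\dots,n\}$. Our vertex sets have the form $[W]^d$, with elements $v=(v(1),\dots,v(d))$. For distinct $u,v$, let $\delta(u,v)$ be the largest $i$ with $u(i)\ne v(i)$, and put $u<v$ if $u(i)<v(i)$ for this $i$. As in \cite{DHLW1}, the notation $\langle v_1,\dots,v_r\rangle$ stands for a set with $v_1<\dots<v_r$, and then $\delta_j=\delta(v_j,v_{j+1})$.

For $0\le i\le d$, a \emph{node of level $i$} is a maximal set of vertices that agree in the coordinates $i+1,\dots,d$. If $i\ge1$, its \emph{children} are the $W$ nodes of level $i-1$ that it contains. They are intervals, so they are ordered from left to right.

We define a \emph{subtree of width $w$} of a node recursively. For a node of level $0$ it is the node itself. For a node of level $i\ge1$ it is a union of $w$ subtrees of width $w$, taken in $w$ distinct children; we call these its \emph{branches}. Such a subtree has $w^i$ vertices, and we may identify it with $[w]^i$ by a bijection that preserves the order and $\delta$. A subtree of $[W]^d$ means a subtree of the node of level $d$.

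A set $C=\langle v_1,\dots,v_r\rangle$ is an \emph{increasing comb} if $\delta_1<\dots<\delta_{r-1}$, and a \emph{decreasing comb} if $\delta_1>\dots>\delta_{r-1}$. In both cases we regard $\delta(C)=\{\delta_1,\dots,\delta_{r-1}\}$ as a set of $r-1$ levels. Sets of size one or two are combs of both kinds. We call $C$ a \emph{star} if $\delta_1=\dots=\delta_{r-1}$, that is, if its vertices lie in distinct children of one node. In that case $\overline{v}_j$ denotes the child that contains $v_j$. Combs and stars with five vertices are called $5$-combs and $5$-stars.

\medskip
\textbf{Property I.} In $\langle v_1,\dots,v_r\rangle$ we have $\delta(v_a,v_b)=\max_{a\le j<b}\delta_j$ for $a<b$. Hence a nonempty subset $C'$ of a comb $C$ is a comb of the same kind, and $\delta(C')\subseteq\delta(C)$.

\medskip
\textbf{Property II.} Replacing every coordinate $v(i)$ by $W+1-v(i)$ reverses the order and preserves $\delta$. This \emph{reflection} exchanges the two kinds of comb and maps stars to stars.

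\medskip
\textbf{Property III.} If $W\ge2$, then every $\Lambda\subseteq[d]$ equals $\delta(C)$ for a comb $C$ of either kind. For an increasing comb, take $(1,\dots,1)$ together with the $|\Lambda|$ vertices obtained from it by changing one coordinate in $\Lambda$ to $2$. For a decreasing comb, reflect.

\medskip
Dense sets contain wide subtrees.

\begin{lemma}\label{lem:dense}
Let $T$ be a subtree of width $W$ of a node of level $i$, and let $Z\subseteq T$ satisfy $|Z|\ge\varepsilon|T|$ with $\varepsilon>0$. If $u$ is a positive integer and $W\ge iu/\varepsilon$, then $Z$ contains a subtree of width $u$ of the same node.
\end{lemma}

\noindent\textit{Proof of Lemma \ref{lem:dense}.~}We show by induction on $i$ that a set containing no such subtree has density at most $i(u-1)/W$ in $T$. This suffices, since $i(u-1)/W<\varepsilon$. For $i=0$ the set is empty. For $i\ge1$, it contains a subtree of width $u$ in at most $u-1$ branches of $T$. In each of the other branches it has density at most $(i-1)(u-1)/W$. Adding the two contributions gives the bound.\hfill$\Box$

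\medskip
The next lemma explains the constant in Theorem \ref{thm:main}.

\begin{lemma}\label{lem:136}
Every set of $137$ vertices of $[W]^d$ contains a $5$-star or a $5$-comb.
\end{lemma}

\noindent\textit{Proof of Lemma \ref{lem:136}.~}Let $g(a,b)$ be the largest size of a subset of $[W]^d$ with no $5$-star, no increasing comb on $a+2$ vertices and no decreasing comb on $b+2$ vertices. Then $g(a,0)=g(0,b)=1$.

Let $a,b\ge1$, and let $K$ be such a set with $|K|\ge2$. The children of the lowest node containing $K$ divide it into nonempty parts $K_1<\dots<K_r$. Here $2\le r\le4$, because $K$ has no $5$-star. If $j<r$, then any vertex of $K_r$ extends any increasing comb in $K_j$. If $j>1$, then any vertex of $K_1$ extends any decreasing comb in $K_j$. Therefore
\[
g(a,b)\le g(a-1,b)+g(a,b-1)+2g(a-1,b-1).
\]
This gives the following upper bounds for $g(a,b)$:
\[
\begin{array}{c|ccc}
 & b=1&b=2&b=3\\ \hline
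a=1&4&7&10\\
a=2&7&22&46\\
a=3&10&46&136
\end{array}
\]
In particular, $g(3,3)\le136$.\hfill$\Box$

\section{The lower bound for $f^{(5)}_{137,s}(N)$}\label{sec:five}
Throughout this section $H$ is a $5$-graph. The \emph{colour} $\chi(e)$ of a $5$-set $e$ is $1$ if $e\in E(H)$ and $0$ otherwise.

\subsection{Pruning from one side}
The following lemma is the main step. It makes no assumption on $H$. Its important feature is that, for fixed $d$, the width $W$ is only exponential in a power of $w$.

\begin{lemma}\label{lem:prune}
Let $d\ge4$, $w\ge2$ and $\log W\ge w^{12d^5}$. For every $5$-graph $H$ on $[W]^d$ there are a subtree $S$ of width $w$ and a $4$-graph $G$ on $[d]$ with the following properties.
\begin{enumerate}
\item[\textbf{(A)}] An increasing $5$-comb $C\subseteq S$ is an edge of $H$ if and only if $\delta(C)\in E(G)$.
\item[\textbf{(B)}] The colour of a star $\langle v_1,\dots,v_5\rangle\subseteq S$ is determined by $v_1$, $v_2$, $v_3$ and $\overline{v}_4$.
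\end{enumerate}
\end{lemma}

\noindent\textit{Proof of Lemma \ref{lem:prune}.~}Set
\[
Q=2^{d^4},\qquad J=Qw,\qquad M=w^d,\qquad P=JM,\qquad K=2^{P^3}.
\]
There are at most $Q$ different $4$-graphs on $[d]$. Let $W_0=2$, and for $i\in[d]$ define
\[
u_i=dKW_{i-1},\qquad B_i=u_i^{dM}QK,\qquad W_i=4du_i(4B_i)^J.
\]
We first check that $W_d\le W$. Since $4d$, $Q$ and $K$ are all at most $u_i$, we have $W_i\le u_i^{2+J(dM+3)}\le u_i^{2P^2}$. Also $\log u_i\le3P^3\log W_{i-1}$. Hence
\[
\log W_i\le 6P^5\log W_{i-1}\le P^6\log W_{i-1}.
\]
As $P=2^{d^4}w^{d+1}\le w^{2d^4}$, it follows that $\log W_d\le P^{6d}\le w^{12d^5}\le\log W$.

We build the subtree by induction on the level. When we work inside a node of level $i$, each higher level $a$ is represented by a single outside vertex $y_a$, which we call a \emph{guide}. The lemma is the case $i=d$ of the following claim, in which there are no guides.

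\begin{claim}\label{cl:guides}
Let $0\le i\le d$, let $T$ be a subtree of width $W_i$ of a node $X$ of level $i$, and let $y_{i+1},\dots,y_d$ be distinct vertices outside $X$. Then there are a subtree $S\subseteq T$ of $X$ of width $w$ satisfying \textbf{(B)}, and a $4$-graph $G$ on $[d]$, such that
\begin{equation}\label{eq:guides}
C\cup\{y_a:a\in I\}\in E(H)\quad\Longleftrightarrow\quad \delta(C)\cup I\in E(G)
\end{equation}
for every nonempty increasing comb $C\subseteq S$ and every $I\subseteq[i+1,d]$ with $|C|+|I|=5$.
\end{claim}

\noindent\textit{Proof of Claim \ref{cl:guides}.~}If $i=0$, then $T$ is a single vertex. We take $S=T$ and use \eqref{eq:guides} as the definition of $G$.

Let $i\ge1$, and write $u=u_i$ and $B=B_i$. We construct sets $T=Z_0\supseteq Z_1\supseteq\dots\supseteq Z_J$, \emph{blocks} $A_1,\dots,A_J$, and $4$-graphs $G_1,\dots,G_J$ on $[d]$, such that the following hold for every $p\in[J]$.
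\begin{enumerate}
\item[(i)] The block $A_p\subseteq Z_{p-1}$ is a subtree of width $w$ of a child of $X$, and it satisfies \textbf{(B)}. The set $Z_p$ lies to the right of that child, and $|Z_p|\ge(4B)^{-p}|T|$.
\item[(ii)] For every $y\in Z_p$, the pair $(A_p,G_p)$ satisfies \eqref{eq:guides} at level $i-1$ with the guides $y_i=y$ and $y_{i+1},\dots,y_d$.
\item[(iii)] For every $3$-set $e\subseteq A_1\cup\dots\cup A_{p-1}$, the colour $\chi(e\cup\{x,y\})$ is the same for all $x\in A_p$ and $y\in Z_p$.
\end{enumerate}

Suppose that $p-1$ steps are complete. Put $\varepsilon=(4B)^{-(p-1)}$ and $U=A_1\cup\dots\cup A_{p-1}$, so that $|U|\le P$. Let $T'$ be the leftmost branch of $T$ in which $Z_{p-1}$ has density at least $\varepsilon/2$. The branches to the left of $T'$ contain at most $\varepsilon|T|/2$ vertices of $Z_{p-1}$, and $|T'|=|T|/W_i\le\varepsilon|T|/4$. So the set $Z'$ of vertices of $Z_{p-1}$ to the right of $T'$ satisfies
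\[
|Z'|\ge\varepsilon|T|/4.
\]
Since $W_i\ge2du/\varepsilon$, Lemma \ref{lem:dense} gives a subtree $F\subseteq Z_{p-1}\cap T'$ of width $u$, in the child of $X$ that contains $T'$. We keep $F$ fixed for the rest of this step. Note that $|F|\le u^d$.

Consider any $y\in Z'$. Label each $x\in F$ by the function
\[
\binom{U}{3}\to\{0,1\},\qquad e\mapsto\chi(e\cup\{x,y\}).
\]
There are at most $K$ labels, so some label $\tau(y)$ is given to at least $|F|/K$ vertices. As $u=dKW_{i-1}$, Lemma \ref{lem:dense} shows that these vertices contain a subtree of width $W_{i-1}$. Apply the induction hypothesis to that subtree, with the guides $y,y_{i+1},\dots,y_d$. We obtain a subtree $A(y)\subseteq F$ of width $w$ and a $4$-graph $G(y)$.

The set $A(y)$ has exactly $w^{i-1}\le M$ vertices and lies in the fixed set $F$. So the triple $(A(y),G(y),\tau(y))$ takes at most $|F|^MQK\le B$ values as $y$ ranges over $Z'$. Let $(A_p,G_p,\tau_p)$ be a most frequent value, and let $Z_p$ be the set of $y\in Z'$ that produce it. Then $|Z_p|\ge\varepsilon|T|/(4B)$, and (i) and (ii) hold. Condition (iii) holds because the colour in question equals $\tau_p(e)$. This completes the construction.

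By (i), the blocks lie in distinct children of $X$, in left-to-right order, and $A_q\subseteq Z_p$ whenever $q>p$. Since $J=Qw$, there are $w$ indices $p$ for which $G_p$ is one and the same $4$-graph $G$. Let $S$ be the union of the corresponding blocks. It is a subtree of $X$ of width $w$.

We verify \textbf{(B)}. Two $5$-stars with the same first three vertices branch at the same node. If this node is below $X$, then both lie in one block and (i) applies. Otherwise, consider a star with $v_j\in A_{p_j}$, where $p_1<\dots<p_5$. Then $v_5\in Z_{p_4}$, so by (iii) its colour is determined by $\{v_1,v_2,v_3\}$ and $p_4$, as required.

It remains to verify \eqref{eq:guides}. Let $C\subseteq S$ be a nonempty increasing comb and let $I\subseteq[i+1,d]$, with $|C|+|I|=5$. If $C$ lies in one block $A_p$, then \eqref{eq:guides} follows from (ii) with any $y\in Z_p$. Otherwise $i\in\delta(C)$. Since $C$ is increasing, only its last $\delta$-value equals $i$. Thus $C=C'\cup\{y\}$, where $C'$ is a nonempty increasing comb in one block $A_p$ and $y$ lies in a later block. In particular, $y\in Z_p$. Applying (ii) to $C'$ and $I\cup\{i\}$, with $y_i=y$, gives
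\[
C\cup\{y_a:a\in I\}\in E(H)\quad\Longleftrightarrow\quad\delta(C')\cup\{i\}\cup I\in E(G).
\]
As $\delta(C')\cup\{i\}=\delta(C)$, this is \eqref{eq:guides}. This proves the claim, and with it Lemma \ref{lem:prune}.\hfill$\Box$

\subsection{Removing the combs}
We now apply Lemma \ref{lem:prune} from both sides and then select levels. The two prunings also leave the stars with the following property.
\begin{enumerate}
\item[($\ast$)] The colour of a star $\langle v_1,\dots,v_5\rangle$ is determined by $\overline{v}_2$, $v_3$ and $\overline{v}_4$.
\end{enumerate}

\begin{lemma}\label{lem:combs}
Let $s\ge6$, $w\ge2$, $h\ge4$ and $d\ge r_4(s',h)$, where $s'=r_4(s,s)$. Put
\[
w'=2^{w^{12d^5}}\qquad\text{and}\qquad w''=2^{(w')^{12d^5}}.
\]
Then every $K^{(5)}_s$-free $5$-graph $H$ on at least $(w'')^d$ vertices has a vertex set that can be identified with $[w]^h$ in such a way that \textup{($\ast$)} holds and no $5$-comb is an edge.
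\end{lemma}

\noindent\textit{Proof of Lemma \ref{lem:combs}.~}Identify any $(w'')^d$ vertices of $H$ with $[w'']^d$. Lemma \ref{lem:prune} gives a subtree of width $w'$ and a $4$-graph $G^+$ satisfying \textbf{(A)} and \textbf{(B)}. Reflect this subtree, apply Lemma \ref{lem:prune} again, and reflect back. We obtain a subtree $S$ of width $w$, which we identify with $[w]^d$, and a second $4$-graph $G^-$ on $[d]$.

Properties \textbf{(A)} and \textbf{(B)} are inherited by subtrees. So an increasing $5$-comb $C\subseteq S$ is an edge exactly when $\delta(C)\in E(G^+)$, and a decreasing one is an edge exactly when $\delta(C)\in E(G^-)$. Moreover, the colour of a star in $S$ is determined by $(v_1,v_2,v_3,\overline{v}_4)$, and it is also determined by $(\overline{v}_2,v_3,v_4,v_5)$.

To deduce ($\ast$), take stars $\langle v_1,v_2,v_3,v_4,v_5\rangle$ and $\langle x_1,x_2,v_3,x_4,x_5\rangle$ with $\overline{v}_2=\overline{x}_2$ and $\overline{v}_4=\overline{x}_4$. Then $\langle v_1,v_2,v_3,x_4,x_5\rangle$ is also a star, and it has the same colour as each of them.

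Next, $G^+$ and $G^-$ are both $K^{(4)}_s$-free. Indeed, suppose that $s$ levels form a clique in one of them. By Property III they are the $\delta$-values of a comb of the corresponding kind on $s+1$ vertices. By Property I this comb is a clique of $H$, a contradiction. Hence $G^+\cup G^-$ is $K^{(4)}_{s'}$-free. By the choice of $d$, it has an independent set $\Lambda\subseteq[d]$ of size $h$.

Keep the vertices of $[w]^d$ whose coordinates outside $\Lambda$ all equal $1$. Deleting those coordinates identifies this set with $[w]^h$. The identification preserves the order, the combs, the stars, and the relation of lying in the same child of the node of a star. So ($\ast$) still holds. Every remaining $5$-comb $C$ has $\delta(C)\subseteq\Lambda$, and so it is not an edge.\hfill$\Box$

\subsection{Removing the stars}
Because of ($\ast$), the stars behave like a $3$-graph. Moreover, only the middle vertex of a star matters individually. This lets us choose the branches independently of one another.

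\begin{lemma}\label{lem:stars}
Let $s\ge6$, $n\ge5$, $h\ge1$, $R=r_3(s,n)+2$ and $w=(hR^n)^h$. If $H$ is a $K^{(5)}_s$-free $5$-graph on $[w]^h$ satisfying \textup{($\ast$)}, then there is a subtree of width $n$ in which no $5$-star is an edge.
\end{lemma}

\noindent\textit{Proof of Lemma \ref{lem:stars}.~}Let $w_i=(hR^n)^i$. We show by induction on $i\le h$ that every subtree $T$ of width $w_i$ of a node of level $i$ contains a subtree of width $n$ of that node in which no $5$-star is an edge. This is trivial for $i=0$.

Let $i\ge1$, and fix $R$ branches $T_1<\dots<T_R$ of $T$. For each $\mathbf{x}=(x_1,\dots,x_R)\in T_1\times\dots\times T_R$, define a $3$-graph $G_{\mathbf{x}}$ on $[2,R-1]$ by
\[
\{a,b,c\}\in E(G_{\mathbf{x}})\quad\Longleftrightarrow\quad\{x_1,x_a,x_b,x_c,x_R\}\in E(H).
\]
By ($\ast$), for $p_1<\dots<p_5$ the set $\{x_{p_1},\dots,x_{p_5}\}$ is an edge of $H$ if and only if $\{p_2,p_3,p_4\}\in E(G_{\mathbf{x}})$. A copy of $K^{(3)}_s$ in $G_{\mathbf{x}}$ would therefore give a copy of $K^{(5)}_s$ in $H$. Hence $G_{\mathbf{x}}$ has an independent set of size $n$.

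There are at most $R^n$ subsets of $[2,R-1]$ of size $n$. So one of them, say $I$, is independent in $G_{\mathbf{x}}$ for all $\mathbf{x}$ in some family $\mathcal{X}$ of density at least $R^{-n}$ in $T_1\times\dots\times T_R$. For $p\in I$, let $Z_p=\{x_p:\mathbf{x}\in\mathcal{X}\}$. Then $|Z_p|\ge R^{-n}|T_p|$.

Let $p_1<\dots<p_5$ be elements of $I$, and let $v_j\in Z_{p_j}$ for $j\in[5]$. Choose $\mathbf{x}\in\mathcal{X}$ with $x_{p_3}=v_3$. By ($\ast$), the star $\langle v_1,\dots,v_5\rangle$ has the same colour as $\langle x_1,x_{p_2},x_{p_3},x_{p_4},x_R\rangle$. The latter is not an edge, since $I$ is independent in $G_{\mathbf{x}}$. Thus no $5$-set meeting five different sets $Z_p$ is an edge.

Finally, $w_i=hR^nw_{i-1}$. By Lemma \ref{lem:dense}, each $Z_p$ contains a subtree of width $w_{i-1}$. By induction it contains a subtree $S_p$ of width $n$ in which no $5$-star is an edge. A $5$-star in $\bigcup_{p\in I}S_p$ either lies in one $S_p$ or meets five of them. So this union is the required subtree.\hfill$\Box$

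\subsection{Proof of Theorem \ref{thm:main}}
Fix $s\ge138$ and let $s'=r_4(s,s)$. By \eqref{eq:ER} there is $\gamma=\gamma(s)\ge1$ such that, for all large $x$,
\[
r_3(s,x)+2\le2^{x^\gamma}\qquad\text{and}\qquad r_4(s',x)\le2^{2^{x^\gamma}}.
\]
Let $N$ be large, let $L=\log_{(3)}N$, and set
\[
n=\big\lfloor L^{1/(\gamma+9)}\big\rfloor,\qquad d=n,\qquad h=\big\lfloor(\log\log n)^{1/\gamma}\big\rfloor.
\]
Then $d\ge r_4(s',h)$. Define $R$ and $w$ as in Lemma \ref{lem:stars}, and then $w'$ and $w''$ as in Lemma \ref{lem:combs}. For large $n$ we have
\begin{align*}
\log w&\le h(\log h+n^{\gamma+1})\le n^{\gamma+2},\\
\log\log w'&=12n^5\log w\le n^{\gamma+8},\\
\log\log\big((w'')^d\big)&=\log n+12n^5\log w'\le2^{n^{\gamma+9}}\le2^L.
\end{align*}
The last line says that $(w'')^d\le N$.

Let $H$ be any $K^{(5)}_s$-free $5$-graph of order $N$. Applying Lemma \ref{lem:combs} and then Lemma \ref{lem:stars}, we find a copy of $[n]^h$ in which no $5$-comb and no $5$-star is an edge. By Lemma \ref{lem:136}, any $137$ of its vertices contain a non-edge. Therefore
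\[
\alpha_{137}(H)\ge n^h\ge L^{(\log\log L)^{1/(2\gamma)}}
\]
for large $N$. This proves the theorem with $c=1/(2\gamma)$.\hfill$\Box$

\section{Proof of Corollary \ref{cor:main}}
We use the following inequality of Dudek and Mubayi \cite{DM}. Its proof is the Erd\H{o}s--Rado argument, and we include it for completeness.

\begin{lemma}\label{lem:down}
For $3\le k\le t<s$ and all large $N$,
\[
f^{(k)}_{t,s}(N)\ge f^{(k-1)}_{t-1,s-1}\big(\lfloor(\log N)^{1/(k-1)}\rfloor\big).
\]
\end{lemma}

\noindent\textit{Proof of Lemma \ref{lem:down}.~}Let $H$ be a $K^{(k)}_s$-free $k$-graph of order $N$, and put $m=\lfloor(\log N)^{1/(k-1)}\rfloor$. Choose vertices $v_1,\dots,v_m$ one at a time from a set of candidates, which is initially $V(H)$. After removing $v_j$ from this set, classify the remaining candidates by the edges they form with those $(k-1)$-subsets of $\{v_1,\dots,v_j\}$ that contain $v_j$, and keep a largest class. Since $N\ge(m+1)2^{\binom{m}{k-1}}$ for large $N$, a candidate $v_{m+1}$ remains at the end.

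Let $H'$ be the $(k-1)$-graph on $\{v_1,\dots,v_m\}$ whose edges are the sets $e$ with $e\cup\{v_{m+1}\}\in E(H)$. A $k$-subset of $\{v_1,\dots,v_{m+1}\}$ is an edge of $H$ exactly when its first $k-1$ vertices form an edge of $H'$. Hence a $K^{(k-1)}_{s-1}$ in $H'$, together with $v_{m+1}$, would be a $K^{(k)}_s$ in $H$. Also, deleting the last vertex of a $K^{(k)}_t$ in $\{v_1,\dots,v_m\}$ leaves a $K^{(k-1)}_{t-1}$ in $H'$. So $H'$ is $K^{(k-1)}_{s-1}$-free and $\alpha_t(H)\ge\alpha_{t-1}(H')$.\hfill$\Box$

\medskip
Now let $k\ge5$ and $s>t\ge k+132$. Applying Lemma \ref{lem:down} a total of $k-5$ times gives
\[
f^{(k)}_{t,s}(N)\ge f^{(5)}_{t-k+5,\,s-k+5}(N')\ge f^{(5)}_{137,\,s-k+5}(N'),
\]
where $N'=(\log_{(k-5)}N)^{\Theta(1)}$. Then $\log_{(3)}N'=(1+o(1))\log_{(k-2)}N$. The corollary follows from Theorem \ref{thm:main}, after halving the constant $c$.\hfill$\Box$

\section{Concluding Remarks}
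For $k\ge4$, let $t^*(k)$ be the supremum of all $t$ for which some $s>t$ satisfies $f^{(k)}_{t,s}(N)=(\log_{(k-2)}N)^{\Theta(1)}$. The theorem of Du, Hu, Liu and Wang \cite{DHLW1} and Corollary \ref{cor:main} together give
\[
k+1\le t^*(k)\le k+131\qquad\text{for all }k\ge5.
\]
So the order of growth of the Erd\H{o}s--Rogers function changes within a bounded distance of the Ramsey case $t=k$. We have not tried to optimize the constant, and it would be interesting to determine $t^*(k)$.

Our argument does not decide the remaining cases $k+2\le s\le k+6$ of Conjecture \ref{conj}, and it does not show that $t^*(4)$ is finite. The two prunings use two exponentials, and the exponent they produce is already larger than the size of the final subtree. For $k\ge5$ this cost is absorbed by the third exponential, which the stars need in any case. For $k=4$ there is no third exponential.

Finally, our gain over the Ramsey scale is superpolynomial but far smaller than a full exponential. We leave open whether, for some fixed $k$ and large $t$, one has $f^{(k)}_{t,t+1}(N)\ge(\log_{(k-3)}N)^{\Omega(1)}$.

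\end{document}
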